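\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\re}{Re}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Br}{\mathbf{r}}
\newcommand{\Bs}{\mathbf{s}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
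\newcommand{\Bz}{\mathbf{z}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\BK}{\mathbf{K}}
\newcommand{\BM}{\mathbf{M}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\SST}{\mathsf{T}}

\begin{document}

\title[Viscous free surface flow in a layer]
{A short proof of global solvability for viscous free surface flow
in a layer in the maximal $L_p$-$L_q$ regularity class}
\author{Claude}
\date{Autonomous unpublished manuscript}

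\begin{abstract}
We give a short proof of Saito's theorem that the free surface Navier-Stokes
problem in an infinite layer with a rigid bottom has a unique, exponentially
decaying global solution for small initial velocity. The linear estimate is
derived directly in the layer from the scalar Marcinkiewicz-Lizorkin multiplier
theorem. No earlier result on the Stokes equations is assumed, and neither
$\mathcal{R}$-boundedness, nor the Helmholtz decomposition, nor a semigroup is
used. The proof works for all $1<p<\infty$ and $N<q<\infty$, and it gives
uniqueness without a smallness condition on the competing solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of a theorem of Saito \cite{Saito18}. The theorem
concerns a layer of viscous incompressible fluid with a rigid bottom and a free
upper surface, in the absence of gravity and surface tension. It says that, for
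small initial velocity, the motion exists for all time in the maximal
$L_p$-$L_q$ regularity class and dies out exponentially.

To formulate the problem, let $N\geq2$, $d>0$, $\mu>0$, and
\[
\Om=\BR^{N-1}\times(0,d),\qquad \Ga=\BR^{N-1}\times\{d\},\qquad
S=\BR^{N-1}\times\{0\}.
\]
Write $(\nabla\Bv)_{ij}=\pa_jv_i$, $\BD(\Bv)=\nabla\Bv+(\nabla\Bv)^\SST$, and
$\BT(\Bv,\pi)=\mu\BD(\Bv)-\pi\BI$. The unknowns are the flow map $\Theta$, the
velocity $\Bv$, and the pressure $\pi$. They satisfy
\begin{equation}\label{eq:euler}
\left\{\begin{aligned}
&\pa_t\Theta=\Bv\circ\Theta,\quad \Theta(\xi,0)=\xi,\quad \Bv|_{t=0}=\Ba
 &&\text{in }\Om,\\
&\pa_t\Bv+(\Bv\cdot\nabla)\Bv=\Di\BT(\Bv,\pi),\quad \di\Bv=0
 &&\text{in }\Om(t)=\Theta(\Om,t),\\
&\BT(\Bv,\pi)\mathbf{n}=0\ \text{ on }\Theta(\Ga,t),\quad \Bv=0\ \text{ on }S,
\end{aligned}\right.
\end{equation}
where $\mathbf n$ is the unit normal. For the Lagrangian unknowns
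$\Bu=\Bv\circ\Theta$ and $\Fp=\pi\circ\Theta$ this becomes
\begin{equation}\label{eq:lag}
\left\{\begin{aligned}
\pa_t\Bu-\Di\BT(\Bu,\Fp)&=\BF(\Bu),\quad \di\Bu=G(\Bu)&&\text{in }\Om,\ t>0,\\
\BT(\Bu,\Fp)\Be_N&=\BH(\Bu)\Be_N&&\text{on }\Ga,\ t>0,\\
\Bu|_S&=0,\quad \Bu|_{t=0}=\Ba.
\end{aligned}\right.
\end{equation}
The nonlinear terms are written out in the appendix. We use only the following
structure, which is the one recorded in \cite[Section 1]{Saito18}. Put
$\BK=\BK_\Bu=\int_0^t\nabla\Bu\,ds$. Then $G(\Bu)=\di\BG(\Bu)$ for every $\Bu$,
and the components of the nonlinear terms are finite sums of expressions
\begin{equation}\label{eq:structure}
\begin{aligned}
&P(\BK)\pa_tu_i,\quad P(\BK)\pa_j\pa_ku_i,\quad Q(\BK)(\pa_kK_{lm})\pa_ju_i
 &&\text{for }\BF,\\
&P(\BK)\pa_ju_i&&\text{for $G$ and $\BH$},\\
&P(\BK)u_i&&\text{for }\BG,
\end{aligned}
\end{equation}
where $P$ and $Q$ are polynomials and $P(0)=0$.

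We turn to earlier work and to the ideas of the proof. Local solvability in
layers is due to Beale \cite{Beale81} in $L_2$ and to Abels \cite{Abels05} in
$L_q$. In the $L_p$-$L_q$ class, Shibata \cite{Shibata15} proved local
solvability in general domains and global solvability in bounded ones. A global
result for \eqref{eq:lag} needs $\BK$ to stay small for all time. This follows
from maximal regularity of the linearized system with a weight $e^{\ga t}$,
$\ga>0$, and that linear estimate is the main difficulty.

Saito derives it from two earlier theorems. One is his maximal regularity
theorem with the opposite weight $e^{-\ga t}$ \cite{Saito15}, which rests on a
solution formula in the layer and on its $\mathcal R$-boundedness. The other is
the resolvent estimate of Abels \cite{Abels06}, which covers the spectral
parameter $0$. To join them, he solves the weak Dirichlet-Neumann problem,
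constructs the Helmholtz decomposition and the Stokes semigroup, and splits the
solution into four parts. Later work on related linear problems, such as that of
Oishi \cite{Oishi} on a layer with two free surfaces and of Kajiwara
\cite{Kajiwara} on the half-space, also estimates solution formulas. The theory
for general domains \cite{Shibata14} gives only the weight $e^{-\ga t}$ with
$\ga$ large.

Our proof replaces both imported theorems, and the constructions that join them,
by one unweighted estimate on the whole time line. It rests on three
observations.
\begin{itemize}
\item The pressure has a conjugate function $\Fq$, in the sense of the
Cauchy-Riemann equations. With its help the Stokes system splits into scalar
first-order equations in $\xi_N$, and each boundary condition reduces to the
inversion of one scalar symbol. This gives maximal regularity up to lower-order
terms.
\item Lower-order terms matter only at bounded frequencies. There the system is
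an ordinary differential equation on $(0,d)$ that depends smoothly on the
frequency. Uniqueness for this equation is all that is needed, so we never
compute its solution or its determinant.
\item An unweighted estimate on the whole line tolerates a small exponential
weight, by a Neumann series.
\end{itemize}

Several ingredients have precedents. Factoring the Laplacian into first-order
operators in order to treat the Stokes system goes back at least to Ukai
\cite{Ukai87}. Choffrut, Nobili, and Otto \cite{CNO} use such a factorization
for the no-slip problem in a strip, with horizontally band-limited data and in a
different norm. Our symbol $m_\Ga$ is an inhomogeneous version of the
Lopatinskii determinant of the half-space problem, cf.\ \cite{SS12}. Writing the
transformed system as a first-order two-point problem is a standard device; see
e.g.\ \cite{LT23}. The contraction argument in exponentially weighted spaces is
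that of \cite{Saito18}, shortened here by means of a Banach algebra.

Section \ref{sec:main} states the results, and Section \ref{sec:pre} prepares
the tools. Section \ref{sec:line}, the core of the paper, solves the Stokes
problem for $t\in\BR$. Sections \ref{sec:lin} and \ref{sec:nonl} prove the
linear and the nonlinear theorem, and Section \ref{sec:orig} returns to
\eqref{eq:euler}.

\section{Notation and main results}\label{sec:main}

\subsection{Notation}
Throughout, $1<p,q<\infty$, and $p',q'$ are the conjugate exponents. On vectors
and differential operators a prime refers to the first $N-1$ components.
Constants depend only on $N,d,\mu,p,q$ and on any indicated parameter. The plain
norm $\|\cdot\|$ is that of $L_p(\BR,L_q(\Om))$, and $\|\cdot\|_\pa$ is that of
$L_p(\BR,L_q(\BR^{N-1}))$. For a function on $\Om\times\BR$ we put
$\|z\|_\pa=\|z|_S\|_\pa+\|z|_\Ga\|_\pa$. Let $\BR_+=(0,\infty)$ and, for an
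interval $I$,
\begin{align*}
W^{2,1}_{q,p}(\Om\times I)&=W^1_p(I,L_q(\Om))\cap L_p(I,W^2_q(\Om)),\\
\EE(I)&=W^{2,1}_{q,p}(\Om\times I)^N\times L_p(I,W^1_q(\Om)),\\
\HH&=H^{1/2}_p(\BR,L_q(\Om))\cap L_p(\BR,W^1_q(\Om)).
\end{align*}
Here $H^{1/2}_p$ is the Bessel potential space defined by the symbol
$(1+\tau^2)^{1/4}$.

The space $W^1_{q',\Ga}(\Om)=\{\varphi\in W^1_{q'}(\Om)\mid\varphi|_\Ga=0\}$ is
normed by $\|\nabla\varphi\|_{L_{q'}(\Om)}$, as Poincar\'e's inequality allows.
Its dual $\widehat W^{-1}_{q,\Ga}(\Om)$ contains $L_q(\Om)$ densely. The data
space $\FF$ consists of the triples $(\Bf,g,\Bh)$ with
\[
\|(\Bf,g,\Bh)\|_\FF=\|\Bf\|+\|(g,\Bh)\|_\HH
+\|\pa_tg\|_{L_p(\BR,\widehat W^{-1}_{q,\Ga}(\Om))}<\infty,
\]
and ${}_0\FF$ is the subspace of triples that vanish for $t<0$. Data given for
$t>0$ are always extended by zero. For the initial values, set
\begin{align*}
J_q(\Om)&=\{\Bv\in L_q(\Om)^N\mid \textstyle\int_\Om\Bv\cdot\nabla\varphi\,d\xi=0
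 \text{ for all }\varphi\in W^1_{q',\Ga}(\Om)\},\\
D_q(\Om)&=\{\Bv\in J_q(\Om)\cap W^2_q(\Om)^N\mid
 (\BD(\Bv)\Be_N)'|_\Ga=0,\ \Bv|_S=0\},
\end{align*}
with the norms of $L_q$ and $W^2_q$, and
\[
D_{q,p}(\Om)=(J_q(\Om),D_q(\Om))_{1-1/p,p},\qquad
B^{2-2/p}_{q,p}(\Om)=(L_q(\Om),W^2_q(\Om))_{1-1/p,p}.
\]

\subsection{Main results}

\begin{theo}\label{theo:main}
Let $1<p<\infty$ and $N<q<\infty$. There are $\ga_0,\ep_0,M>0$ with the
following property. If $\Ba\in D_{q,p}(\Om)$ and
$\|\Ba\|_{D_{q,p}(\Om)}\leq\ep_0$, then \eqref{eq:lag} has a solution
$(\Bu,\Fp)\in\EE(\BR_+)$ with
\[
\|e^{\ga_0t}(\Bu,\Fp)\|_{\EE(\BR_+)}\leq M\|\Ba\|_{D_{q,p}(\Om)},\qquad
\lim_{t\to0+}\|\Bu(t)-\Ba\|_{B^{2-2/p}_{q,p}(\Om)}=0.
\]
For every $T>0$, it is the only solution in $\EE((0,T))$.
\end{theo}

The corresponding linear system is
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
&\pa_t\Bu-\Di\BT(\Bu,\Fp)=\Bf,\quad \di\Bu=g\quad\text{in }\Om,\\
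&\BT(\Bu,\Fp)\Be_N=\Bh\ \text{ on }\Ga,\quad \Bu=0\ \text{ on }S.
\end{aligned}\right.
\end{equation}

\begin{theo}\label{theo:lin}
Let $1<p,q<\infty$. There are $\ga_0,c_0>0$ with the following property. If
$\Ba\in D_{q,p}(\Om)$ and $e^{\ga_0t}(\Bf,g,\Bh)\in{}_0\FF$, then \eqref{eq:lin}
has a solution for $t>0$ with $\Bu|_{t=0}=\Ba$ and
\[
\|e^{\ga_0t}(\Bu,\Fp)\|_{\EE(\BR_+)}
\leq c_0\big(\|\Ba\|_{D_{q,p}(\Om)}+\|e^{\ga_0t}(\Bf,g,\Bh)\|_\FF\big).
\]
For every $T>0$, it is the only solution in $\EE((0,T))$ with this initial value.
\end{theo}

\begin{rema}
Theorem \ref{theo:main} contains \cite[Theorem 2.2]{Saito18}, where $p>2$ and
$2/p+N/q<1$ are assumed in addition. Theorem \ref{theo:lin} contains
\cite[Theorem 2.4]{Saito18}. Indeed, the time regularity of $g$ and $\Bh$ is
measured there in $[L_p(\BR_+,L_q),{}_0W^1_p(\BR_+,L_q)]_{1/2}$, where the
subscript $0$ means vanishing at $t=0$. Extension by zero maps this space
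boundedly into $H^{1/2}_p(\BR,L_q)$, by fact (II) below, and $\Ba$ is attained
in $B^{2-2/p}_{q,p}(\Om)$ by fact (III).
\end{rema}

\section{Preliminaries}\label{sec:pre}

Let $\zeta=(\tau,\eta',\eta_N)$ be the Fourier variables of $(t,\xi',\xi_N)$. A
symbol and its multiplier operator are denoted by the same letter. Besides
elementary properties of Sobolev spaces, we use three classical facts.
\begin{enumerate}[(I)]
\item If $m\in C^\infty(\BR^{N+1})$ and $\zeta^\alpha\pa_\zeta^\alpha m$ is
bounded for every multi-index $\alpha$, then $m$ is bounded on
$L_p(\BR,L_q(\BR^N))$ (Lizorkin \cite{Lizorkin70}).
\item $H^{1/2}_p(\BR,L_q(\Om))=[L_p(\BR,L_q(\Om)),W^1_p(\BR,L_q(\Om))]_{1/2}$
(see \cite[Section 5.6]{HNVW}).
\item Let $X_1\hookrightarrow X_0$ be Banach spaces and
$X_*=(X_0,X_1)_{1-1/p,p}$. Then $W^1_p(\BR_+,X_0)\cap L_p(\BR_+,X_1)$ embeds in
$BUC([0,\infty),X_*)$, and each $a\in X_*$ is the initial value of an element of
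norm at most $C\|a\|_{X_*}$ (see \cite[Section 1.8]{Triebel78} and
\cite[Section III.4.10]{Amann95}).
\end{enumerate}

\subsection{Symbols and norms}
Call a smooth symbol $m$ \emph{tame} if
$|\zeta^\alpha\pa_\zeta^\alpha m|\leq C_\alpha|m|$ for all $\alpha$. Constants and
coordinates are tame. By the product and chain rules, so are products of tame
symbols, reciprocals and square roots of nowhere vanishing ones, and finite sums
that satisfy $|\sum m_j|\geq c\sum|m_j|$. By (I), a bounded tame symbol is a
bounded operator. If it does not depend on $\eta_N$, it is also bounded on
$L_p(\BR,L_q(\Om))$, and it commutes with $\pa_N$, with traces, and with
functions of $\xi_N$.

The basic examples are
\[
A=(1+|\eta'|^2)^{1/2},\qquad B=(i\tau+A^2)^{1/2}\quad(\re B>0).
\]
Since $(\re B)^2-(\operatorname{Im}B)^2=A^2$, we have
\begin{equation}\label{eq:AB}
|\eta'|\leq A\leq\re B\leq|B|\leq\sqrt2\re B.
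\end{equation}
Hence $A+B$, $A+i\eta_N$, and $B+i\eta_N$ are tame as well.

A function is \emph{band-limited} if its Fourier transform in $(t,\xi')$ has
bounded support. Let $Z^k$ be the set of band-limited elements of
$L_p(\BR,W^k_q(\Om))$, scalar or vector valued. On such a function every smooth
symbol $m(\tau,\eta')$ acts as convolution with a Schwartz function. Thus
$mZ^k\subset Z^k$, and linear differential equations in $\xi_N$ with such symbols
as coefficients can be integrated by variation of constants.

Fix a Schwartz function $\rho$ on $\BR$ with $\int\rho=1$ and compactly
supported Fourier transform. Let $R'_\ep$ be convolution with
$\ep^{-1}\rho(\cdot/\ep)$ in each of $\xi_1,\dots,\xi_{N-1}$, and let $R_\ep$ be
the same convolution in each of $t,\xi_1,\dots,\xi_{N-1}$. Then $R_\ep z$ is
band-limited, and
\begin{equation}\label{eq:moll}
\|z-R'_\ep z\|\leq C\ep\|\nabla'z\|,\qquad
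\|z-R_\ep z\|\leq C\ep\|(\pa_tz,\nabla'z)\|.
\end{equation}
Translations in $(t,\xi')$ form a strongly continuous group of isometries on
$\EE(\BR)$ and on $\FF$. So $R_\ep$ tends strongly to the identity on both
spaces as $\ep\to0$.

For $\La\in\{A,B\}$ and $z\in Z^1$, set
\[
|z|_\La=\|\La z\|+\|\pa_Nz\|.
\]

\begin{lemm}\label{lemm:norms}
For band-limited functions there are equivalences of norms
\[
|z|_A\simeq\|z\|_{L_p(\BR,W^1_q(\Om))},\quad |z|_B\simeq\|z\|_\HH,\quad
|Bz|_B+|\pa_Nz|_B\simeq\|z\|_{W^{2,1}_{q,p}(\Om\times\BR)}.
\]
Moreover, for all $z\in W^{2,1}_{q,p}(\Om\times\BR)$ and $\ep>0$,
\begin{align}
\|\nabla z\|_\HH&\leq C\|z\|_{W^{2,1}_{q,p}(\Om\times\BR)},\label{eq:mixed}\\
\|z\|_\HH+\|\pa_Nz\|_\pa&\leq\ep\|z\|_{W^{2,1}_{q,p}(\Om\times\BR)}+C_\ep\|z\|.
\label{eq:interp}
\end{align}
\end{lemm}

\begin{proof}
The first equivalence holds because $1/A$ and $\eta_j/A$ $(j<N)$ are bounded and
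tame, and $A=A^{-1}-\sum_{j<N}(i\eta_j/A)\pa_j$. The second holds because $B$ and
$(1+\tau^2)^{1/4}+A$ are tame and have comparable moduli.

In the third, the left side equals $\|B^2z\|+2\|B\pa_Nz\|+\|\pa_N^2z\|$. It
controls the right side, since $\tau/B^2$, $\eta'/B$, and $1/B$ are bounded. For
the converse, note that $B^2=1+\pa_t-\Delta'$. To estimate $B\pa_Nz$, apply to
$z$ a Sobolev extension operator from $\Om$ to $\BR^N$ and use the bounded tame
symbol $B\eta_N/(B^2+\eta_N^2)$.

The equivalences give \eqref{eq:mixed} by density. Finally, \eqref{eq:interp}
follows from (II) and the usual inequality
$\|v\|_{W^1_q(\Om)}+\|\nabla v\|_{L_q(\pa\Om)}
\leq\ep\|v\|_{W^2_q(\Om)}+C_\ep\|v\|_{L_q(\Om)}$.
\end{proof}

\subsection{A first-order problem}
We treat the two boundaries together by letting
\[
(\Si,\nu,\chi)=(S,\,+1,\,1-\xi_N/d)\qquad\text{or}\qquad
(\Si,\nu,\chi)=(\Ga,\,-1,\,\xi_N/d).
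\]
Boundary values are measured by
\[
[b]_\La=\inf\{|z|_\La\mid z\in Z^1,\ z|_\Si=b\},
\]
which by symmetry does not depend on $\Si$. No description of these trace norms
is needed. It is immediate from the definition that
\begin{equation}\label{eq:trace}
[b]_A\leq C[b]_B,\qquad [mb]_\La\leq C_m[b]_\La
\quad\text{for bounded tame }m(\tau,\eta').
\end{equation}

\begin{lemm}\label{lemm:first}
For $\La\in\{A,B\}$ and $z\in Z^1$,
\begin{align}
|z|_\La&\leq C\big(\|(\La+\nu\pa_N)z\|+[z|_\Si]_\La\big),\label{eq:forward}\\
[z|_\Si]_\La\leq|\chi z|_\La&\leq C\big(\|\chi(\La-\nu\pa_N)z\|+\|z\|\big).
\label{eq:backward}
\end{align}
\end{lemm}

\begin{proof}
For \eqref{eq:forward} we may take $\Si=S$ and, after subtracting an extension
of $z|_S$, assume $z|_S=0$. Extend $r=(\La+\pa_N)z$ by zero outside $\Om$. Then
\[
z=\int_{-\infty}^{\xi_N}e^{-(\xi_N-y)\La}r(y)\,dy=(\La+i\eta_N)^{-1}r
\quad\text{in }\Om.
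\]
The symbol $\La/(\La+i\eta_N)$ is bounded and tame, so $\|\La z\|\leq C\|r\|$.
Since $\pa_Nz=r-\La z$, this proves \eqref{eq:forward}. For \eqref{eq:backward},
apply \eqref{eq:forward} to $\chi z$ at the opposite boundary, where $\chi z$
vanishes.
\end{proof}

\subsection{A two-point problem}
Let $\BM(\tau,\eta')$ be a smooth $2n\times2n$ matrix. For $\BY=(\BY_1,\BY_2)$
with values in $\mathbf C^n\times\mathbf C^n$, consider
\begin{equation}\label{eq:ode}
\pa_N\BY=\BM\BY+\Br,\qquad \BY_1|_S=\Bb_1,\qquad \BY_2|_\Ga=\Bb_2.
\end{equation}

\begin{lemm}\label{lemm:ode}
Suppose that, for each fixed $(\tau,\eta')\in\BR^N$, the homogeneous problem on
$(0,d)$ has only the zero solution. Then, for band-limited $\Br$ and
$\Bb=(\Bb_1,\Bb_2)$ with $\|\Br\|+\|\Bb\|_\pa<\infty$, problem \eqref{eq:ode}
has exactly one solution $\BY\in Z^1$. It is given by a formula that does not
involve $p$ or $q$, and
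\[
\|R_\ep\BY\|\leq C_\ep(\|\Br\|+\|\Bb\|_\pa).
\]
If $\BM$ does not depend on $\tau$, the same estimate holds for $R'_\ep\BY$.
\end{lemm}

\begin{proof}
The differential equation and the condition on $S$ mean that
\[
\BY(\xi_N)=e^{\xi_N\BM}(\Bb_1,\Bc)+\int_0^{\xi_N}e^{(\xi_N-y)\BM}\Br(y)\,dy
\]
for some $\Bc$. The condition on $\Ga$ is a linear equation for $\Bc$ whose
matrix is the lower right block of $e^{d\BM}$. By assumption this block is
injective at every $(\tau,\eta')$, so it has a smooth inverse. This determines
$\Bc$, and hence $\BY$.

Multiply the resulting formula by the compactly supported symbol of $R_\ep$. All
symbols in it then stay in a bounded subset of $C_0^\infty(\BR^N)$ as $\xi_N$
and $y$ range over $[0,d]$. Their kernels are therefore dominated by one
integrable function $k_\ep(t,\xi')$, so that
\[
|R_\ep\BY(\xi_N)|\leq k_\ep*\Big(|\Bb|+\int_0^d|\Br(y)|\,dy\Big).
\]
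Young's inequality gives the estimate. If $\BM=\BM(\eta')$, argue in the same
way in $\xi'$ alone, with $t$ fixed.
\end{proof}

\section{The Stokes problem on the whole time line}\label{sec:line}

\begin{prop}\label{prop:line}
Let $1<p,q<\infty$. For $(\Bf,g,\Bh)\in\FF$, system \eqref{eq:lin} with
$t\in\BR$ has a unique solution $\CU(\Bf,g,\Bh)\in\EE(\BR)$, and the operator
$\CU:\FF\to\EE(\BR)$ is bounded. If the data vanish for $t<T$, then so does the
solution.
\end{prop}

By rescaling time and pressure, we assume $\mu=1$ in this section. We write
$\CD=\|(\Bf,g,\Bh)\|_\FF$ and begin with band-limited data.

\begin{lemm}\label{lemm:band}
For band-limited data in $\FF$, system \eqref{eq:lin} has exactly one solution
$(\Bu,\Fp)\in Z^2\times Z^1$. It is given by a formula that does not involve $p$
or $q$, and $\|R_\ep\Bu\|\leq C_\ep\CD$.
\end{lemm}

\begin{proof}
With $\Bs=\BT(\Bu,\Fp)\Be_N$ as a new unknown, the system reads
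\begin{gather*}
\pa_N\Bu'=\Bs'-i\eta'u_N,\qquad \pa_Nu_N=g-i\eta'\cdot\Bu',\qquad
\pa_N\Bs=i\tau\Bu-\Bf-\sum_{j<N}i\eta_j\BT\Be_j,\\
\Bu|_S=0,\qquad \Bs|_\Ga=\Bh|_\Ga,
\end{gather*}
where, for $j,k<N$,
\[
T_{Nj}=s_j,\qquad T_{kj}=i\eta_ju_k+i\eta_ku_j-\Fp\delta_{kj},\qquad
\Fp=2(g-i\eta'\cdot\Bu')-s_N.
\]
This is \eqref{eq:ode} for $\BY=(\Bu,\Bs)$, with a polynomial matrix $\BM$ and
$\|\Br\|+\|\Bb\|_\pa\leq C\CD$. Since $g\in Z^1$, a solution $\BY\in Z^1$ has
$\Bu\in Z^2$ and $\Fp\in Z^1$.

It remains to check the hypothesis of Lemma \ref{lemm:ode}. Fix $(\tau,\eta')$,
read $\nabla$ as $(i\eta',\pa_N)$, and take zero data. Multiplying the momentum
equation by $\bar\Bu$ and integrating by parts gives
\[
i\tau\int_0^d|\Bu|^2\,d\xi_N+\frac12\int_0^d|\BD(\Bu)|^2\,d\xi_N=0.
\]
Thus $\BD(\Bu)=0$. In particular $\pa_Nu_N=0$ and $\pa_N\Bu'=-i\eta'u_N$, and
$\Bu(0)=0$ yields $\Bu=0$. Then $\pa_N\Fp=0$ and $\Fp(d)=0$, so $\Fp=0$.
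\end{proof}

\begin{lemm}\label{lemm:apriori}
The solution in Lemma $\ref{lemm:band}$ satisfies
$\|(\Bu,\Fp)\|_{\EE(\BR)}\leq C\CD$, with $C$ independent of the Fourier support
of the data.
\end{lemm}

\begin{proof}
The momentum equation can be written as
\begin{equation}\label{eq:mom}
\pa_t\Bu-\Delta\Bu+\nabla\Fp=\Bf+\nabla g.
\end{equation}

{\bf Step 1.} We construct the conjugate pressure. Let $\omega\in Z^1$ solve
$(A+\pa_N)\omega=\pa_tg$ with $\omega|_S=0$. Given a band-limited
$\psi\in L_{p'}(\BR,L_{q'}(\Om))$, let $\varphi$ solve $(A-\pa_N)\varphi=\psi$
with $\varphi|_\Ga=0$. Integration by parts, and \eqref{eq:forward} for the
exponents $p',q'$, give
\[
\Big|\iint\omega\psi\,d\xi\,dt\Big|=\Big|\iint(\pa_tg)\varphi\,d\xi\,dt\Big|
\leq\CD\|\nabla\varphi\|_{L_{p'}(L_{q'})}\leq C\CD\|\psi\|_{L_{p'}(L_{q'})}.
\]
Hence $\|\omega\|\leq C\CD$. Define $\Fq\in Z^1$ by
\[
A\Fq=\omega-(\pa_t-\Delta')u_N-\pa_N\di'\Bu'.
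\]
Using $\pa_Nu_N=g-\di'\Bu'$, we find
\begin{align*}
A\Fq&=\omega-(\pa_t-\Delta)u_N-\pa_Ng,\\
A\pa_N\Fq&=(\pa_t-\Delta)\di'\Bu'+\Delta'g-A\omega.
\end{align*}
Inserting \eqref{eq:mom} and $-\Delta'=A^2-1$ yields
\begin{equation}\label{eq:CR}
\pa_N\Fp=A\Fq+r_1,\qquad \pa_N\Fq=(A-A^{-1})\Fp+r_2,
\end{equation}
where
\[
r_1=f_N+2\pa_Ng-\omega,\qquad r_2=A^{-1}\di'(\Bf'+2\nabla'g)-\omega,\qquad
\|(r_1,r_2)\|\leq C\CD.
\]
The boundary conditions give
\begin{equation}\label{eq:CRbc}
\Fq=-\frac{i\eta'}{A}\cdot\pa_N\Bu'\quad\text{on }S,\qquad
\Fp=2\pa_Nu_N-h_N\quad\text{on }\Ga.
\end{equation}

Set
\[
\CE=\|\Bu\|_{W^{2,1}_{q,p}(\Om\times\BR)}+|\Fp|_A+|\Fq|_A,\qquad
\CL=\CD+|\Bu|_B+\|(\Fp,\Fq)\|.
\]
Both are finite. Steps 2--4 show that $\CE\leq C\CL$, and Step 5 removes the
lower-order terms.

{\bf Step 2.} We pass to scalar first-order equations. For $\nu=\pm1$, put
\[
\Fp_\nu=\Fp+\nu\Fq,\qquad
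\Bz_\nu=(B+\nu\pa_N)\Bu+\frac{(i\eta',-\nu A)}{A+B}\,\Fp.
\]
By \eqref{eq:CR}, we have $(A+\nu\pa_N)\Fp=A\Fp_\nu+\nu r_1$ and
\begin{equation}\label{eq:pnu}
(A-\nu\pa_N)\Fp_\nu=A^{-1}\Fp-\nu r_1-r_2.
\end{equation}
Next, use \eqref{eq:mom} together with the identities
\begin{gather*}
B^2-\pa_N^2=1+\pa_t-\Delta,\qquad B-\nu\pa_N=(A+B)-(A+\nu\pa_N),\\
(i\eta',-\nu A)=\nabla-\nu\Be_N(A+\nu\pa_N).
\end{gather*}
The pressure gradient cancels, and we obtain
\begin{equation}\label{eq:znu}
(B-\nu\pa_N)\Bz_\nu
=\Bu+\Bf+\nabla g-\frac{(i\eta',\nu B)}{A+B}\,(A\Fp_\nu+\nu r_1).
\end{equation}
By \eqref{eq:backward} and \eqref{eq:pnu}, $|\chi\Fp_\nu|_A\leq C\CL$. Then
\eqref{eq:znu} shows that $\|\chi(B-\nu\pa_N)\Bz_\nu\|\leq C\CL$. Since also
$\|\Bz_\nu\|\leq C\CL$, a second use of \eqref{eq:backward} gives
\begin{equation}\label{eq:known}
[\Fp_+|_S]_A+[\Bz_+|_S]_B+[\Fp_-|_\Ga]_A+[\Bz_-|_\Ga]_B\leq C\CL.
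\end{equation}

{\bf Step 3.} We estimate the boundary values of $\Fp$. On $S$, the condition
$\Bu=0$ and \eqref{eq:CRbc} give
\[
m_S\,\Fp=\Fp_++\frac{i\eta'}{A}\cdot\Bz_+',\qquad m_S=1-\frac{|\eta'|^2}{A(A+B)}.
\]
By \eqref{eq:AB}, $|m_S-1|\leq1/2$, so $1/m_S$ is bounded and tame. Hence
$[\Fp|_S]_A\leq C\CL$, by \eqref{eq:trace} and \eqref{eq:known}.

On $\Ga$, write $a\equiv b$ if $[(a-b)|_\Ga]_B\leq C\CL$. By \eqref{eq:trace},
such relations may be multiplied by bounded tame symbols. Since $\Bh\equiv0$ and
$g\equiv0$, the stress condition and the divergence equation give
\[
\pa_Nu_N\equiv\tfrac12\Fp,\qquad \pa_N\Bu'\equiv-\frac{i\eta'}{B}\,Bu_N,\qquad
\Fp+\frac{2i\eta'}{B}\cdot B\Bu'\equiv0.
\]
With the first two of these, $\Bz_-\equiv0$ becomes
\begin{align*}
Bu_N&\equiv\pa_Nu_N-\frac{A}{A+B}\,\Fp\equiv\frac{B-A}{2(A+B)}\,\Fp,\\
B\Bu'&\equiv\pa_N\Bu'-\frac{i\eta'}{A+B}\,\Fp
\equiv-\frac{i\eta'(3B-A)}{2B(A+B)}\,\Fp.
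\end{align*}
The third then reads
\[
\frac{m_\Ga}{A+B}\,\Fp\equiv0,\qquad
m_\Ga=B+\frac{3|\eta'|^2}{B}+A-\frac{A|\eta'|^2}{B^2}.
\]
The four terms of $m_\Ga$ are tame and at most $3|B|$ in modulus. Because
$\re(1/B)>0$ and $|\eta'|\leq|B|$, we have $\re m_\Ga\geq\re B\geq|B|/\sqrt2$.
So $(A+B)/m_\Ga$ is bounded and tame, and $\Fp\equiv0$. The relations above now
give $B\Bu\equiv0$ and $\pa_N\Bu\equiv0$ as well.

{\bf Step 4.} We return to the interior. Since $\Fp_++\Fp_-=2\Fp$, Step 3 and
\eqref{eq:known} give $[\Fp_-|_S]_A+[\Fp_+|_\Ga]_A\leq C\CL$. By
\eqref{eq:forward} and \eqref{eq:pnu}, $|\Fp_\pm|_A\leq C\CL$, that is,
$|\Fp|_A+|\Fq|_A\leq C\CL$.

The functions $\Bw_\pm=(B\pm\pa_N)\Bu$ therefore satisfy
\[
\|(B\mp\pa_N)\Bw_\pm\|=\|\Bu+\Bf+\nabla g-\nabla\Fp\|\leq C\CL.
\]
On $\Ga$ we have $\Bw_+\equiv0$, so $|\Bw_+|_B\leq C\CL$ by \eqref{eq:forward}.
On $S$ we have $\Bw_-=-\Bw_+$, so $|\Bw_-|_B\leq C\CL$, again by
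\eqref{eq:forward}. Thus $|B\Bu|_B+|\pa_N\Bu|_B\leq C\CL$, and Lemma
\ref{lemm:norms} gives $\CE\leq C\CL$.

{\bf Step 5.} Equations \eqref{eq:CR} and \eqref{eq:CRbc} form a problem
\eqref{eq:ode} for $\BY=(\Fq,\Fp)$, with a matrix independent of $\tau$. A
solution of the homogeneous problem has $\Fp=c\cosh(|\eta'|\xi_N)$ and
$\Fp(d)=0$, so it vanishes. By Lemma \ref{lemm:ode} and \eqref{eq:moll},
\[
\|(\Fp,\Fq)\|\leq C\ep\CE+\|R'_\ep(\Fp,\Fq)\|
\leq C\ep\CE+C_\ep(\CD+\|\pa_N\Bu\|_\pa).
\]
Fixing $\ep$ small, we get $\CE\leq C(\CD+|\Bu|_B+\|\pa_N\Bu\|_\pa)$. Then
\eqref{eq:interp} gives $\CE\leq C(\CD+\|\Bu\|)$. Finally,
$\|\Bu\|\leq C\ep\CE+C_\ep\CD$ for every $\ep>0$, by \eqref{eq:moll} and Lemma
\ref{lemm:band}. Hence $\CE\leq C\CD$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:line}$]
Band-limited data are dense in $\FF$, so the two lemmas define a bounded
solution operator $\CU$. If $(\Bu,\Fp)\in\EE(\BR)$ solves the homogeneous system,
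then $R_\ep(\Bu,\Fp)=0$ for all $\ep$ by Lemma \ref{lemm:band}. This proves
uniqueness. In particular, real data have real solutions.

For the last assertion we may take $T=0$. Triples in
$C_0^\infty(\overline\Om\times\BR_+)$ are dense in ${}_0\FF$: mollify in $t$ with
a kernel supported in $\BR_+$, and then approximate in the stronger norm of
$W^1_p(\BR,L_q(\Om)^N\times W^1_q(\Om)^{1+N})$. So let the data be such a
triple. The functions $\CU R_\ep(\Bf,g,\Bh)$ do not depend on $p,q$. Their limit
$(\Bu,\Fp)$ therefore lies in $\EE(\BR)$ also for $p=q=2$, and we may multiply
the momentum equation by $\bar\Bu$. This gives
\[
\frac{d}{dt}\|\Bu(t)\|_{L_2(\Om)}^2=-\|\BD(\Bu(t))\|_{L_2(\Om)}^2\leq0
\qquad(t<0).
\]
A nonnegative, nonincreasing, integrable function on $(-\infty,0)$ is zero. Thus
$\Bu=0$ for $t<0$. There we then have $\nabla\Fp=0$ and $\Fp|_\Ga=0$, so
$\Fp=0$.
\end{proof}

\section{Proof of Theorem \ref{theo:lin}}\label{sec:lin}

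{\bf Step 1.} Suppose that $\Ba=0$, and choose $\ga_0>0$ with
$\ga_0\|\CU\|_{\FF\to\EE(\BR)}\leq1/2$. By Proposition \ref{prop:line}, the map
\[
(\Bv,\theta)\mapsto\CU(e^{\ga_0t}\Bf+\ga_0\Bv,\ e^{\ga_0t}g,\ e^{\ga_0t}\Bh)
\]
is a contraction, with constant $1/2$, on the closed subspace of $\EE(\BR)$ of
pairs that vanish for $t<0$. If $(\Bv,\theta)$ is its fixed point, then
$(\Bu,\Fp)=e^{-\ga_0t}(\Bv,\theta)$ solves \eqref{eq:lin}, has $\Bu|_{t=0}=0$,
and satisfies the estimate.

{\bf Step 2.} For general $\Ba$, fact (III) and a cut-off in $t$ provide
\[
\Bw\in W^1_p(\BR_+,J_q(\Om))\cap L_p(\BR_+,D_q(\Om))
\]
of norm at most $C\|\Ba\|_{D_{q,p}(\Om)}$, with $\Bw(0)=\Ba$ and $\Bw=0$ for
$t>1$. Put $\theta=2\mu\pa_Nw_N$. By the definition of $D_q(\Om)$, we have
$\di\Bw=0$, $\Bw|_S=0$, and $\BT(\Bw,\theta)\Be_N=0$ on $\Ga$. The required
solution is $(\Bw,\theta)$ plus the solution of Step 1 for the data
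$(\Bf-\pa_t\Bw+\Di\BT(\Bw,\theta),g,\Bh)$.

{\bf Step 3.} Let $(\Bu,\Fp)\in\EE((0,T))$ be the difference of two solutions,
and let $0<T'<T$. Take a smooth $\kappa(t)$ that equals $1$ for $t\leq T'$ and
vanishes near $T$. Since $\Bu|_{t=0}=0$, the zero extension of $\kappa(\Bu,\Fp)$
lies in $\EE(\BR)$. It solves \eqref{eq:lin} with the data
$((\pa_t\kappa)\Bu,0,0)$, which vanish for $t<T'$. By Proposition
\ref{prop:line}, $(\Bu,\Fp)=0$ on $(0,T')$. As $T'$ is arbitrary, uniqueness
follows. \qed

\section{Proof of Theorem \ref{theo:main}}\label{sec:nonl}

Let $q>N$, and take $\ga_0,c_0$ from Theorem \ref{theo:lin}. Let $X$ be the
Banach space of vector fields $\Bu$ with $\Bu|_S=0$ and
\[
\|\Bu\|_X=\|e^{\ga_0t}\Bu\|_{W^{2,1}_{q,p}(\Om\times\BR_+)}<\infty.
\]
Set $\CN(\Bu)=e^{\ga_0t}(\BF(\Bu),G(\Bu),\BH(\Bu)\Be_N)$, so that $\CN(0)=0$.

\begin{lemm}\label{lemm:nonl}
The map $\CN$ takes $X$ into ${}_0\FF$, and there is $c_1>0$ such that
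\[
\|\CN(\Bu)-\CN(\Bv)\|_\FF\leq c_1\delta\|\Bu-\Bv\|_X
\quad\text{whenever }\|\Bu\|_X,\|\Bv\|_X\leq\delta\leq1.
\]
\end{lemm}

\begin{proof}
Let $\CK$ be the space of functions $k$ that vanish for $t<0$ and have finite
norm
\[
\|k\|_\CK=\|k\|_{L_\infty(\BR,W^1_q(\Om))}+\|\pa_tk\|_{L_p(\BR,W^1_q(\Om))}.
\]
Since $W^1_q(\Om)\subset L_\infty(\Om)$ is a Banach algebra, so is $\CK$.
Multiplication by $k$ has norm at most $C\|k\|_\CK$ on $L_p(\BR,L_q)$ and on
$L_p(\BR,W^1_q)$. The same holds on $W^1_p(\BR,L_q)$, because
\[
\|(\pa_tk)z\|\leq\|\pa_tk\|_{L_p(\BR,L_\infty)}\|z\|_{L_\infty(\BR,L_q)}
\leq C\|k\|_\CK\|z\|_{W^1_p(\BR,L_q)}.
\]
By (II), it also holds on $\HH$.

Extend $\BK_\Bu$ by zero to $t<0$. As $e^{-\ga_0t}\in L_{p'}(\BR_+)$, H\"older's
inequality gives $\|\BK_\Bu\|_\CK\leq C\|\Bu\|_X$. Let $\tilde\Bu$ be the even
extension in $t$ of $e^{\ga_0t}\Bu$. By \eqref{eq:mixed},
\[
\|\tilde\Bu\|_{W^{2,1}_{q,p}(\Om\times\BR)}+\|\nabla\tilde\Bu\|_\HH
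\leq C\|\Bu\|_X.
\]
Now multiply the expressions \eqref{eq:structure} by $e^{\ga_0t}$ and extend
them by zero. Since $P(\BK)$ and $\nabla\BK$ vanish for $t<0$, the results are
\begin{gather*}
P(\BK)(\pa_t-\ga_0)\tilde u_i,\quad P(\BK)\pa_j\pa_k\tilde u_i,\quad
Q(\BK)(\pa_kK_{lm})\pa_j\tilde u_i\quad\text{in }L_p(\BR,L_q),\\
P(\BK)\pa_j\tilde u_i\quad\text{in }\HH,\qquad
P(\BK)\tilde u_i\quad\text{in }W^1_p(\BR,L_q).
\end{gather*}
For the third expression we use $\nabla\BK\in L_\infty(\BR,L_q)$ and
$\nabla\tilde\Bu\in L_p(\BR,L_\infty)$. After $P$ and $Q$ are expanded into
monomials, each term is the value at $(\Bu,\dots,\Bu)$ of a bounded multilinear
map, of degree at least two, from $X$ into the indicated space. Such a term is
Lipschitz with constant $C\delta$ on the ball of radius $\delta\leq1$.

It remains to treat the last term in the norm of $\FF$. We have $G=\di\BG$, and
$\BG(\Bu)=\BG(\Bv)=0$ on $S$. Integration by parts against
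$W^1_{q',\Ga}(\Om)$ therefore gives
\[
\big\|\pa_t\big(e^{\ga_0t}(G(\Bu)-G(\Bv))\big)\big\|
_{L_p(\BR,\widehat W^{-1}_{q,\Ga}(\Om))}
\leq\big\|\pa_t\big(e^{\ga_0t}(\BG(\Bu)-\BG(\Bv))\big)\big\|,
\]
and the right side has just been estimated.
\end{proof}

{\bf Existence.} Put $\delta=\min\{1,1/(4c_0c_1)\}$ and $\ep_0=\delta/(4c_0)$.
For $\Bv\in X$, let $\Phi(\Bv)$ be the velocity given by Theorem \ref{theo:lin}
for the initial value $\Ba$ and the data $e^{-\ga_0t}\CN(\Bv)$. On the ball
$\|\Bv\|_X\leq\delta$, Lemma \ref{lemm:nonl} gives
\begin{equation}\label{eq:contr}
\|\Phi(\Bv)\|_X\leq c_0\|\Ba\|_{D_{q,p}(\Om)}+\tfrac14\|\Bv\|_X,\qquad
\|\Phi(\Bv_1)-\Phi(\Bv_2)\|_X\leq\tfrac14\|\Bv_1-\Bv_2\|_X.
\end{equation}
So $\Phi$ has a fixed point $\Bu$ in this ball, and
$\|\Bu\|_X\leq\frac43c_0\|\Ba\|_{D_{q,p}(\Om)}\leq\delta/3$. Together with its
pressure, $\Bu$ solves \eqref{eq:lag}. Theorem \ref{theo:lin} gives the stated
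estimate with $M=\frac43c_0$, and (III) gives $\Bu(t)\to\Ba$ in
$B^{2-2/p}_{q,p}(\Om)$.

{\bf Uniqueness.} Let $(\Bv,\theta)\in\EE((0,T))$ be any solution of
\eqref{eq:lag}, and put
\[
\beta(t_0)=\|e^{\ga_0t}(\Bv-\Bu)\|_{W^{2,1}_{q,p}(\Om\times(0,t_0))}
\qquad(0<t_0<T).
\]
Suppose that $\beta(t_0)\leq\delta/3$. Restrict $e^{\ga_0t}(\Bv-\Bu)$ to
$(0,t_0)$, reflect it evenly about $t_0$, continue it by zero for $t>2t_0$, and
call the result $e^{\ga_0t}\Bw$. Since $\Bv-\Bu$ vanishes at $t=0$, we have
$\Bw\in X$ and $\|\Bw\|_X\leq2\beta(t_0)$. In particular
$\|\Bu+\Bw\|_X\leq\delta$.

On $(0,t_0)$ we have $\Bu+\Bw=\Bv$, so these two fields have the same nonlinear
terms there. By the uniqueness in Theorem \ref{theo:lin}, $\Phi(\Bu+\Bw)=\Bv$ on
$(0,t_0)$. Hence \eqref{eq:contr} gives
\[
\beta(t_0)\leq\|\Phi(\Bu+\Bw)-\Phi(\Bu)\|_X\leq\tfrac12\beta(t_0).
\]
Thus the continuous function $\beta$ takes no value in $(0,\delta/3]$. Since
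$\beta(0+)=0$, it vanishes identically. So $\Bv=\Bu$, and then $\theta=\Fp$ by
Theorem \ref{theo:lin}. \qed

\section{Original nonlinear problem}\label{sec:orig}

The return to \eqref{eq:euler} follows \cite[Section 7]{Saito18}. As there, a
triple $(\Theta,\Bv,\pi)$ is called a global $L_p$-$L_q$ solution if $\Theta$
solves its equation classically, each $\Theta(\cdot,t):\Om\to\Om(t)$ is a
$C^1$-diffeomorphism, and $(\Bv\circ\Theta,\pi\circ\Theta)\in\EE(\BR_+)$ solves
\eqref{eq:lag}.

\begin{coro}
Let $2/p+N/q<1$. If $\Ba$ is sufficiently small in $D_{q,p}(\Om)$, then
\eqref{eq:euler} has a unique global $L_p$-$L_q$ solution, and
$\|\Bv(t)\|_{L_q(\Om(t))}\leq Ce^{-\ga_0t}\|\Ba\|_{D_{q,p}(\Om)}$.
\end{coro}

\begin{proof}
Take $(\Bu,\Fp)$ from Theorem \ref{theo:main} and put
$\Theta=\xi+\int_0^t\Bu\,ds$. By (III) and the Sobolev embedding
$B^{2-2/p}_{q,p}(\Om)\subset BUC^1(\overline\Om)$, the map $\Theta$ is $C^1$. For
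small $\Ba$, the matrix $\BK_\Bu$ has operator norm at most $1/2$ everywhere.
Since $\Om$ is convex,
$|\Theta(\xi,t)-\Theta(\tilde\xi,t)|\geq|\xi-\tilde\xi|/2$. So $\Theta(\cdot,t)$
is a $C^1$-diffeomorphism onto its image, with uniformly bounded Jacobian. Set
$\Bv=\Bu\circ\Theta^{-1}$ and $\pi=\Fp\circ\Theta^{-1}$. The decay follows from
(III), applied to $e^{\ga_0t}\Bu$. Any solution is determined by its Lagrangian
unknowns, and these are unique by Theorem \ref{theo:main}.
\end{proof}

\appendix
\section{}

We recall how \eqref{eq:lag} and \eqref{eq:structure} arise; cf.\
\cite{Saito18,Shibata15}. Let $\CA$ be the adjugate of $\nabla\Theta=\BI+\BK$.
It is a polynomial in $\BK$ and equals $\BI$ at $\BK=0$. Piola's identity
$\Di\CA^\SST=0$ holds for smooth $\Bu$, and by approximation for every
$\Bu\in L_p((0,T),W^2_q(\Om))$ with $q>N$.

For an incompressible flow $\det\nabla\Theta=1$, so $\CA=(\BI+\BK)^{-1}$. Then
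\[
\nabla_x\Bv=(\nabla\Bu)\CA,\qquad \nabla_x\pi=\CA^\SST\nabla\Fp,\qquad
\Di_x\BD(\Bv)=\Di(\BD_\BK\CA^\SST),
\]
where $\BD_\BK=(\nabla\Bu)\CA+\CA^\SST(\nabla\Bu)^\SST$. The normal $\mathbf n$
is parallel to $\CA^\SST\Be_N$. Multiplying the momentum equation and the stress
condition by $(\BI+\BK)^\SST$, we obtain \eqref{eq:lag} with
\begin{align*}
\BF(\Bu)&=-\BK^\SST\pa_t\Bu+\mu(\BI+\BK)^\SST\Di(\BD_\BK\CA^\SST)-\mu\Di\BD(\Bu),\\
G(\Bu)&=\operatorname{tr}\big((\BI-\CA)\nabla\Bu\big),\qquad \BG(\Bu)=(\BI-\CA)\Bu,\\
\BH(\Bu)&=\mu\BD(\Bu)-\mu(\BI+\BK)^\SST\BD_\BK\CA^\SST.
\end{align*}
These terms have the form \eqref{eq:structure}, and $G(\Bu)=\di\BG(\Bu)$ by
Piola's identity.

\end{document}
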